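\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\pf}[1]{\par\noindent{\bf #1.} }
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.} }
\newcommand{\qed}{\ $\Box$\par\medskip}

\begin{document}
\title{Exact conditions for the solvability of a semilinear\\ parabolic system with singular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
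$$
\partial_t u=D_1\Delta u+v^p,\qquad \partial_t v=D_2\Delta v+u^q,\qquad (u(\cdot,0),v(\cdot,0))=(\mu,\nu)
$$
in $\R^N\times(0,T)$, where $D_1,D_2>0$, $0<p\le q$, and $pq>1$. Fujishima, Ishige, and Kawakami proved existence for data that are small in uniformly local Morrey or weak Zygmund type spaces. We obtain conditions that leave no gap in the constants. First, we give a necessary and sufficient condition on a pair of Radon measures, for all exponents including $p<1$. Second, on the critical curve we compute the best constants for local solvability in the weak Zygmund type spaces. They form an explicit closed region, which is also the exact solvability region of the optimal singularities. Third, we show that the singular steady state is an exact threshold if and only if the Joseph--Lundgren condition holds.
\end{abstract}

\section{Introduction}
This paper is concerned with nonnegative solutions to
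\begin{equation}\tag{P}
\left\{
\begin{array}{ll}
\partial_t u=D_1\Delta u+v^p & \quad\mbox{in }Q_T:=\R^N\times(0,T),\\
\partial_t v=D_2\Delta v+u^q & \quad\mbox{in }Q_T,\\
(u(\cdot,0),v(\cdot,0))=(\mu,\nu) & \quad\mbox{in }\R^N,
\end{array}\right.
\end{equation}
where $N\ge1$, $T\in(0,\infty]$, $D_1,D_2>0$, $0<p\le q$, and $pq>1$. For background see \cite{EH} and \cite[Chapter~32]{QS}. Our aim is to decide exactly which pairs $(\mu,\nu)$ are initial data of a solution.

Let ${\mathcal M}$ be the set of nonnegative Radon measures in $\R^N$, and ${\mathcal L}\subset{\mathcal M}$ the set of nonnegative locally integrable functions. Put $G(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and
$$
S(t)\mu:=G(\cdot,t)*\mu,\qquad S_i(t):=S(D_it),\qquad [\G_if](t):=\int_0^tS_i(t-s)f(s)\,ds .
$$
We use the notion of solution in \cite{FIK}.
\begin{definition}
A pair $(u,v)$ of nonnegative, measurable, a.e.\ finite functions is a solution to problem~{\rm(P)} in $Q_T$ if
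\begin{equation}\label{int}
u=S_1(t)\mu+\G_1v^p,\qquad v=S_2(t)\nu+\G_2u^q\qquad\mbox{a.e.\ in }Q_T .
\end{equation}
It is a supersolution if both relations hold with $\ge$.
\end{definition}
Set
$$
a:=\frac{2(p+1)}{pq-1},\qquad b:=\frac{2(q+1)}{pq-1},\qquad\mbox{so that}\qquad bp=a+2,\quad aq=b+2 .
$$
Fujishima and Ishige \cite{FI1} distinguished six cases:
$$
{\rm(A)}\ \ b<N;\qquad {\rm(B)}\ \ b=N,\ p<q;\qquad {\rm(C)}\ \ b=N,\ p=q=1+\frac2N;
$$
and (D), (E), (F), in which $b>N$ and $q$ is greater than, equal to, or less than $1+2/N$. We put
$$
\beta:=\frac1{pq-1}\quad\mbox{in case (B)},\qquad \beta:=\frac N2\quad\mbox{in case (C)}.
$$
The same authors found the optimal singularities of the data \cite[Theorem~1.2]{FI2}. In the first three cases their result is as follows.
\begin{proposition}\label{FI}
Let $l(x):=\log(e+1/|x|)$. Let $\mu$ and $\nu$ vanish outside $B(0,1)$, and in $B(0,1)$ let
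$$
\begin{array}{lll}
\mu=c_1|x|^{-a}, & \nu=c_2|x|^{-b} & \mbox{in case {\rm(A)}},\\
\mu=c_1|x|^{-a}l(x)^{-p\beta}, & \nu=c_2|x|^{-N}l(x)^{-\beta-1} & \mbox{in case {\rm(B)}},\\
\mu=c_1|x|^{-N}l(x)^{-\beta-1},\quad & \nu=c_2|x|^{-N}l(x)^{-\beta-1}\quad & \mbox{in case {\rm(C)}}.
\end{array}
$$
Then problem~{\rm(P)} has a local-in-time solution if $c_1+c_2$ is small, and none if $c_1+c_2$ is large.
\end{proposition}
Fujishima, Ishige, and Kawakami \cite{FIK} extended the existence part to Banach spaces of data. They used uniformly local Morrey spaces in case~(A) and, developing \cite{IIK}, uniformly local weak Zygmund type spaces in cases~(B)--(E). In cases~(A)--(C) their theorems require the norms of the data to be smaller than an unspecified constant.

More is known for the equation $\partial_tw=\Delta w+w^p$. Baras and Pierre \cite{BP} characterized the admissible data by duality, and Diebou and Phuc \cite{DP} recently found an optimal space for small data global existence. For $p=1+2/N$, Hisa \cite{H} computed the exact threshold of $c$ for the datum $c|x|^{-N}|\log|x||^{-N/2-1}$ and proved existence at the threshold. For larger $p$, the singular steady state is a threshold precisely in the Joseph--Lundgren range \cite{GV,SW}.

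In this paper we obtain exact results for the system. They allow $D_1\ne D_2$ and $p<1$, and they include case~(B), which has no scalar analogue.
\medskip

We introduce some notation. We write $\chi_\Omega$ for the characteristic function of $\Omega$, $\omega_N:=|B(0,1)|$, $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, and $\|f\|_{L^r_\ul}:=\sup_x\|f\chi_{B(x,1)}\|_r$. The radially non-increasing rearrangement of $f$ is denoted by $f^\#$. Let ${\mathcal X}$ be the set of nonnegative bounded measurable functions with compact support in $Q_T$. For $f,g\ge0$ and $0\le t<T$, put
\begin{equation}\label{adj}
\varphi(t):=\int_t^TS_1(s-t)f(s)\,ds,\qquad \psi(t):=\int_t^TS_2(s-t)g(s)\,ds .
\end{equation}
Furthermore, with the convention $0\cdot\infty=0$, put
$$
\Lambda_r(\xi,\eta):=\sup_{w\ge0}(\xi w-\eta w^r)\ \ \mbox{if }r\ge1,\qquad
\Lambda_r(\xi,\eta):=\sup_{w\ge0}(\eta w^r-\xi w)\ \ \mbox{if }0<r<1 .
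$$
If $r\ne1$ and $\xi,\eta\in(0,\infty)$, then $\Lambda_r(\xi,\eta)=|r-1|r^{-r'}\xi^{r'}\eta^{1-r'}$ with $r'=r/(r-1)$.

Our first result covers all the cases (A)--(F).
\begin{theorem}\label{T1}
Let $T\in(0,\infty]$ and $\mu,\nu\in{\mathcal M}$ with $(\mu,\nu)\ne(0,0)$.
\begin{itemize}
\item[{\rm(1)}] Let $p\ge1$. Problem~{\rm(P)} has a solution in $Q_T$ if and only if, for all $f,g\in{\mathcal X}$,
\begin{equation}\label{c1}
\int\varphi(0)\,d\mu+\int\psi(0)\,d\nu\le\iint_{Q_T}\Lambda_q(f,\psi)+\iint_{Q_T}\Lambda_p(g,\varphi).
\end{equation}
\item[{\rm(2)}] Let $p<1$. Problem~{\rm(P)} has a solution in $Q_T$ if and only if, for every $f\in{\mathcal X}$, there is a measurable $g:Q_T\to[0,\infty)$ such that
\begin{equation}\label{c2}
\int\varphi(0)\,d\mu+\int\psi(0)\,d\nu+\iint_{Q_T}\Lambda_p(g,\varphi)\le\iint_{Q_T}\Lambda_q(f,\psi),
\end{equation}
with a finite left-hand side.
\end{itemize}
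\end{theorem}
Assertion~(1) is a two-component form of the duality of Baras and Pierre. In assertion~(2) the nonlinearity $v^p$ is concave. The proof uses the fact that the equation obtained by eliminating $v$ is still convex.

In cases~(B) and (C) we make the thresholds explicit. For $f\in{\mathcal L}$ and $\kappa\ge0$, we write $f\in{\mathcal Z}(\kappa)$ if there are $R,r_0>0$ such that
$$
\int_{B(0,r)}(f\chi_{B(z,R)})^\#\,dx\le\kappa|\log r|^{-\beta},\qquad z\in\R^N,\ 0<r<r_0 .
$$
In case~(B) we write $f\in{\mathcal W}(\kappa)$ if there are $R,r_0>0$ such that
$$
(f\chi_{B(z,R)})^\#(x)\le\kappa|x|^{-a}|\log|x||^{-p\beta},\qquad z\in\R^N,\ 0<|x|<r_0 .
$$
The unions of these classes over $\kappa$ are the nonnegative cones of the spaces ${\mathfrak L}^{1,\infty}_\ul(\log{\mathfrak L})^\beta$ and $L^{N/a,\infty}_\ul(\log L)^{Np\beta/a}$ of \cite[Theorems~1.3 and 1.4]{FIK}. In case~(B) we set
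\begin{gather*}
F_1:=S_1(1)|\cdot|^{-a},\qquad
F_2(x):=p^{-\frac N2}\int_0^1(4\pi D_2s)^{-\frac N2(p-1)}G\Big(x,D_1(1-s)+\frac{D_2s}p\Big)\,ds,\\
\Psi(m,n):=\int_{\R^N}(mF_1+n^pF_2)^q\,dx,\\
\Sigma_B:=\Big\{(\kappa_1,\kappa_2)\in[0,\infty)^2:\ \kappa_2\le\max_{n\ge0}\big[n-2(pq-1)\Psi(\kappa_1,n)\big]\Big\}.
\end{gather*}
\begin{theorem}\label{T2}
Consider case~{\rm(B)}, and let $\kappa_1,\kappa_2\ge0$.
\begin{itemize}
\item[{\rm(1)}] If $(\kappa_1,\kappa_2)\in\Sigma_B$, $\mu\in{\mathcal W}(\kappa_1)$, and $\nu\in{\mathcal Z}(\kappa_2)$, then problem~{\rm(P)} has a solution in $Q_T$ for some $T\in(0,1)$, with
$$
\|u(t)\|_\infty\le Ct^{-\frac a2}|\log t|^{-p\beta},\qquad \|v(t)\|_\infty\le Ct^{-\frac N2}|\log t|^{-\beta}.
$$
\item[{\rm(2)}] If $(\kappa_1,\kappa_2)\notin\Sigma_B$, and $\mu\in{\mathcal L}$, $\nu\in{\mathcal M}$ satisfy
$$
\liminf_{x\to0}|x|^a|\log|x||^{p\beta}\mu(x)\ge\kappa_1,\qquad \liminf_{r\to0}|\log r|^\beta\nu(B(0,r))\ge\kappa_2,
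$$
then problem~{\rm(P)} has no local-in-time solution.
\end{itemize}
\end{theorem}
In case~(C), put $k_i:=p^{-N/2}/(N\pi D_i)$. Let $\Sigma_C$ be the set of $(\kappa_1,\kappa_2)\in[0,\infty)^2$ such that
$$
m\ge\kappa_1+k_2n^p,\qquad n\ge\kappa_2+k_1m^p\qquad\mbox{for some }m,n\in[0,\infty).
$$
\begin{theorem}\label{T3}
Consider case~{\rm(C)}, and let $\kappa_1,\kappa_2\ge0$.
\begin{itemize}
\item[{\rm(1)}] If $(\kappa_1,\kappa_2)\in\Sigma_C$, $\mu\in{\mathcal Z}(\kappa_1)$, and $\nu\in{\mathcal Z}(\kappa_2)$, then problem~{\rm(P)} has a solution in $Q_T$ for some $T\in(0,1)$, with $\|u(t)\|_\infty+\|v(t)\|_\infty\le C(t|\log t|)^{-N/2}$.
\item[{\rm(2)}] If $(\kappa_1,\kappa_2)\notin\Sigma_C$, and $\mu,\nu\in{\mathcal M}$ satisfy
$$
\liminf_{r\to0}|\log r|^\beta\mu(B(0,r))\ge\kappa_1,\qquad \liminf_{r\to0}|\log r|^\beta\nu(B(0,r))\ge\kappa_2,
$$
then problem~{\rm(P)} has no local-in-time solution.
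\end{itemize}
\end{theorem}
The existence statements include the boundaries of $\Sigma_B$ and $\Sigma_C$, and they assume neither symmetry nor decay of the data. The reduction of the threshold to an algebraic inequality appears in \cite{H} for a single scalar profile. The main new difficulty is case~(B) with $p<1$, where convexity no longer shows that a point mass is the worst distribution of the mass of $v$. We prove this after averaging over many scales (Proposition~\ref{key}).

In case~(A), let $\Sigma_A$ be the set of $(c_1,c_2)\in[0,\infty)^2$ such that problem~(P) with the data $(c_1|x|^{-a},c_2|x|^{-b})$ has a solution in $Q_\infty$. If $b<N-2$, the system has the singular steady state $(U,V):=(c_1^*|x|^{-a},c_2^*|x|^{-b})$, where $c_1^*,c_2^*>0$ solve
$$
D_1a(N-2-a)c_1^*=(c_2^*)^p,\qquad D_2b(N-2-b)c_2^*=(c_1^*)^q .
$$
The following Joseph--Lundgren condition is due to Chen, Dupaigne, and Ghergu \cite{CDG}, who studied the elliptic system with $p\ge1$:
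\begin{equation}\label{JL}
a+b<N-2,\qquad pq\,ab(N-2-a)(N-2-b)\le\Big[\frac{(N-2)^2-(b-a)^2}4\Big]^2 .
\end{equation}
\begin{theorem}\label{T4}
Consider case~{\rm(A)}, and let $c_1,c_2\ge0$.
\begin{itemize}
\item[{\rm(1)}] If $(c_1,c_2)\notin\Sigma_A$, and $\mu\ge c_1|x|^{-a}$, $\nu\ge c_2|x|^{-b}$ near the origin, then problem~{\rm(P)} has no local-in-time solution. If $(c_1,c_2)\in\Sigma_A$, $p\ge1$, $\mu^\#\le c_1|x|^{-a}$, and $\nu^\#\le c_2|x|^{-b}$, then it has a solution in $Q_\infty$.
\item[{\rm(2)}] Let $b<N-2$. If \eqref{JL} holds, then $\lambda(c_1^*,c_2^*)\in\Sigma_A$ exactly for $0\le\lambda\le1$. If \eqref{JL} fails, then $\lambda(c_1^*,c_2^*)\in\Sigma_A$ for some $\lambda>1$.
\end{itemize}
\end{theorem}
These theorems close the gap in Proposition~\ref{FI}.
\begin{corollary}\label{cor}
For the data of Proposition~{\rm\ref{FI}}, problem~{\rm(P)} has a local-in-time solution if and only if
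$$
(c_1,c_2)\in\Sigma_A,\qquad \big(c_1,\,N\omega_N(pq-1)c_2\big)\in\Sigma_B,\qquad 2\omega_N(c_1,c_2)\in\Sigma_C
$$
in cases~{\rm(A)}, {\rm(B)}, {\rm(C)}, respectively.
\end{corollary}

Section~2 contains the proof of Theorem~\ref{T1}. In Section~3 we establish the sharp estimate needed in case~(B). Theorems~\ref{T2} and \ref{T3} are proved in Section~4, and Theorem~\ref{T4} in Section~5. In Section~6 we prove Corollary~\ref{cor}, compare the constants with earlier results, and state what remains open.

\section{Proof of Theorem~\ref{T1}}
The letters $c$ and $C$ stand for positive constants that may change from line to line. Monotone iteration of \eqref{int} shows that a solution exists whenever a supersolution does \cite[Section~2.1]{FIK}. Since $G>0$, a supersolution satisfies $u^q,v^p\in L^1_{\rm loc}(\R^N\times[0,T))$. We modify solutions on a null set so that \eqref{int} holds everywhere.

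\subsection{Approximate supersolutions}
We say that a property holds on half of a set if it holds on a subset of at least half its measure.
\begin{lemma}\label{apriori}
For each $r>0$ there is $M>0$ with the following property. Let $Q=B(x_0,r)\times(t_0-2r^2,t_0)\subset Q_\infty$. Let $u,v,E\ge0$ satisfy $u\in L^1(Q)$, $\|E\|_{L^1(Q)}\le1$, and
$$
u+E\ge\G_1(v^p\chi_Q),\qquad v+E\ge\G_2(u^q\chi_Q)\qquad\mbox{a.e.\ in }Q .
$$
Then $u\ge M$ cannot hold on half of $Q\cap\{t<t_0-r^2\}$.
\end{lemma}
\pf{Proof}
Put $P_k:=B(x_0,2^{-k}r)\times(t_0-2\cdot4^{-k}r^2,\,t_0-4^{-k}r^2)$ for $k\ge0$. For $(x,t)\in P_{k+1}$ and $(y,s)\in P_k$ we have $G(x-y,D_i(t-s))\ge c2^{kN}$. By Chebyshev's inequality, $E\le C2^{k(N+2)}$ on half of $P_{k+1}$. Hence, if $u\ge m$ on half of $P_k$, then
$$
v\ge c4^{-k}m^q-C2^{k(N+2)}\quad\mbox{on half of }P_{k+1}.
$$
The same holds with $(u,q)$ and $(v,p)$ interchanged.

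Fix $k_0$ with $(pq-1)k_0\ge3$, and let $\Gamma$ be large. If $u\ge\Gamma^{k+k_0}$ on half of $P_k$, two applications of the above give
$$
u\ge c4^{-(p+1)k}\Gamma^{pq(k+k_0)}\ge\Gamma^{k+2+k_0}\quad\mbox{on half of }P_{k+2}.
$$
So, if $u\ge M:=\Gamma^{k_0}$ on half of $P_0$, then $\iint_{P_k}u\to\infty$ along even $k$. This contradicts $u\in L^1(Q)$.\qed

\begin{lemma}\label{limit}
Let $\{K_j\}$ be an increasing sequence of compact subsets of $Q_T$ whose interiors cover $Q_T$. Let $u_j,v_j,E_j,h_{1,j},h_{2,j}\ge0$ satisfy $u_j\in L^1(K_j)$, $\|E_j\|_{L^1(K_j)}\le2^{-j}$, and
$$
u_j+E_j\ge h_{1,j}+\G_1(v_j^p\chi_{K_j}),\qquad v_j+E_j\ge h_{2,j}+\G_2(u_j^q\chi_{K_j})\qquad\mbox{a.e.\ in }K_j .
$$
If $h_{1,j}\to S_1(t)\mu$ and $h_{2,j}\to S_2(t)\nu$ pointwise, then problem~{\rm(P)} has a solution in $Q_T$.
\end{lemma}
\pf{Proof}
Since $E_j\to0$ a.e., Fatou's lemma shows that $\bar u:=\liminf u_j$ and $\bar v:=\liminf v_j$ satisfy \eqref{int} with $\ge$. It remains to show that they are finite a.e.

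If not, then $\bar v=\infty$ on a compact set $K\subset Q_T$ of positive measure. (If $\bar u$ is infinite on such a set, then $\bar v$ is infinite at later times.) Thus $\iint_Kv_j^p\to\infty$. Take a cylinder $Q$ as in Lemma~\ref{apriori} whose closure lies in $Q_T$ and is strictly later than $K$. Then $u_j+E_j\to\infty$ essentially uniformly on $Q$. By Chebyshev's inequality, this contradicts Lemma~\ref{apriori}.\qed

\subsection{Duality}
\pf{Proof of Theorem~\ref{T1}}
\step{1} Let $(u,v)$ be a solution and $f\in{\mathcal X}$. If $p\ge1$, let $g\in{\mathcal X}$. If $p<1$, note that $v>0$, and let $g:=pv^{p-1}\varphi$. By Fubini's theorem,
$$
\iint fu=\int\varphi(0)\,d\mu+\iint\varphi v^p,\qquad \iint gv=\int\psi(0)\,d\nu+\iint\psi u^q .
$$
All the terms are finite; for $p<1$ we use $gv=p\varphi v^p$. Therefore
$$
\int\varphi(0)\,d\mu+\int\psi(0)\,d\nu=\iint(fu-\psi u^q)+\iint(gv-\varphi v^p).
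$$
This gives \eqref{c1}. It also gives \eqref{c2}, because $gv-\varphi v^p=-\Lambda_p(g,\varphi)$ when $p<1$.

\step{2} Conversely, assume the condition in the theorem. Let $K_j$ be as in Lemma~\ref{limit}, and put $h_{1,j}:=\min\{S_1(t)\mu,j\}$, $h_{2,j}:=\min\{S_2(t)\nu,j\}$. Fix $j$, and extend functions on $K_j$ by zero. For nonnegative $w,w_1,w_2\in L^\infty(K_j)$ define, on $K_j$,
\begin{align*}
&\T(w_1,w_2):=(h_{1,j}+\G_1w_2^p,\ h_{2,j}+\G_2w_1^q)&&\mbox{if }p\ge1,\\
&\T w:=h_{1,j}+\G_1(V_w^p),\qquad V_w:=(h_{2,j}+\G_2w^q)\chi_{K_j}&&\mbox{if }p<1 .
\end{align*}
The map $\T$ is convex. For $p<1$ this holds because $w\mapsto V_w^{1/q}$ is convex by Minkowski's inequality, and $pq>1$.

Let $f\in L^\infty(K_j)$ be nonnegative. By monotone convergence,
$$
\sup_w\iint(fw-\psi w^q)=\iint\Lambda_q(f,\psi).
$$
Let $p<1$, and take $g$ as in \eqref{c2}. Since $\varphi V_w^p\le gV_w+\Lambda_p(g,\varphi)$, we have
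$$
\iint f\,\T w\le\int\varphi(0)\,d\mu+\iint\Lambda_p(g,\varphi)+\int\psi(0)\,d\nu+\iint\psi w^q .
$$
Hence \eqref{c2} implies
\begin{equation}\label{sep}
\sup_w\iint f\,(w-\T w)\ge0 .
\end{equation}
If $p\ge1$, then \eqref{c1} and Fubini's theorem give \eqref{sep} directly, with the pairs $(f,g)$ and $(w_1,w_2)$ in place of $f$ and $w$.

Let ${\mathcal C}$ be the set of integrable functions (or pairs) $E$ on $K_j$ such that $E\ge\T w-w$ for some $w$. It is convex. If $0$ were not in its $L^1$ closure, the Hahn--Banach theorem would give a bounded $f$ with $\inf_{E\in\mathcal C}\iint fE>0$. Such an $f$ is nonnegative, which contradicts \eqref{sep}. So there is $w$ with $\|(\T w-w)_+\|_{L^1(K_j)}\le2^{-j}$. We apply Lemma~\ref{limit} with $(u_j,v_j)=(w_1,w_2)$ if $p\ge1$, and with $(u_j,v_j)=(w,V_w)$ if $p<1$.\qed

\section{A sharp estimate in case (B)}
In this section we consider case~(B). Then
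$$
0<a<N,\qquad Np=a+2,\qquad aq=N+2,\qquad \frac N2(pq-1)=q+1 .
$$
In particular $N(p-1)/2<1$, so $F_2$ is well defined. Both $F_1$ and $F_2$ are positive and radially decreasing, $F_1\le C(1+|x|)^{-a}$, and $F_2\le Ce^{-c|x|^2}$. Put $F_{i,t}(x):=t^{-a/2}F_i(x/\sqrt t)$. For a finite measure $\sigma\in{\mathcal M}$, put $W_\sigma:=\G_1[(S_2(\cdot)\sigma)^p]$. A direct computation gives
$$
S_1(t)|\cdot|^{-a}=F_{1,t},\qquad W_{n\delta_y}(t)=n^pF_{2,t}(\cdot-y),\qquad \|mF_{1,t}+n^pF_{2,t}\|_q^q=t^{-1}\Psi(m,n).
$$
\begin{proposition}\label{key}
There are $C>0$ and $\theta\in(0,1)$, depending only on $N,p,q,D_1,D_2$, with the following property. If $m\ge0$, $n>0$, $f\in{\mathcal L}$, $f^\#\le|x|^{-a}$, and $\sigma(\R^N)\le n$, then
$$
\int_{t_0}^{e^\ell t_0}\|mS_1(t)f+W_\sigma(t)\|_q^q\,dt\le\Psi(m,n)\,\ell+C(m+n^p)^q\,\ell^{1-\theta}
$$
for all $t_0>0$ and $\ell\ge1$.
\end{proposition}

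\subsection{Preliminary lemma}
We use the inequalities $\int fg\le\int f^\#g^\#$ of Hardy--Littlewood and $\int g\,S(t)f\le\int g^\#S(t)f^\#$ of Riesz, for $f,g\ge0$ \cite[Chapter~3]{LL}. By $L^q$ duality they imply
\begin{equation}\label{riesz}
\|S_1(t)f+F(\cdot-y)\|_q\le\|S_1(t)f^\#+F\|_q
\end{equation}
for every radially non-increasing $F\ge0$ and every $y\in\R^N$. The next lemma shows that dividing the data among several points gains nothing on average.
\begin{lemma}\label{split}
Let $m\in[0,1]$, $n\in(0,1]$, and $f^\#\le|x|^{-a}$. Let $f_j\ge0$ and $n_j\ge0$ satisfy $\sum_{j=0}^Jf_j^q=f^q$ and $\sum_{j=0}^Jn_j\le n$. Then, for all $y_j\in\R^N$ and $\tau,\ell>0$,
$$
\sum_{j=0}^J\int_\tau^{e^\ell\tau}\|mS_1(t)f_j+n_j^pF_{2,t}(\cdot-y_j)\|_q^q\,dt\le\Psi(m,n)\,\ell+C,
$$
where $C$ depends only on $N,p,q,D_1,D_2$.
\end{lemma}
\pf{Proof}
By \eqref{riesz} we may replace $f_j$ by $f_j^\#$ and $y_j$ by $0$. Put $d:=a(q-1)=N+2-a>2$ and $Z_t:=(mF_{1,t}+n^pF_{2,t})^{q-1}$. Jensen's and H\"older's inequalities give
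\begin{align*}
(mS_1(t)f_j^\#+n_j^pF_{2,t})^q&\le Z_t\big[mF_{1,t}^{1-q}(S_1(t)f_j^\#)^q+(n_j/n)^{pq}n^pF_{2,t}\big]\\
&\le Z_t\big[mS_1(t)\big((f_j^\#)^q|x|^d\big)+(n_j/n)^{pq}n^pF_{2,t}\big].
\end{align*}
Put $Y(\cdot,t):=S_1(t)Z_t$ and $\rho(x):=|x|^d\int_\tau^{e^\ell\tau}Y(x,t)\,dt$. Since $\sum(n_j/n)^{pq}\le1$, the sum in the lemma is at most
\begin{equation}\label{s1}
m\sum_j\int(f_j^\#)^q\rho\,dx+\ell\,n^p\int Z_1F_2\,dx .
\end{equation}

The function $Y$ is radial, and $Y(x,t)=t^{-d/2}Y(x/\sqrt t,1)\le C(|x|+\sqrt t)^{-d}$. The substitution $r=|x|/\sqrt t$ gives $\int_0^\infty Y(x,t)\,dt=c_0|x|^{2-d}$, where
$$
\frac{N\omega_N}2c_0=\int Y(x,1)|x|^{-a}\,dx=\int Z_1F_1\,dx .
$$
Consequently,
$$
\rho(x)\le\bar\rho(x):=\min\{c_0|x|^2,\ C|x|^d\tau^{1-d/2},\ Ce^\ell\tau\}.
$$
For $h\ge0$ we have
$$
\int_{|x|>r}h^\#\,dx=\inf\Big\{\int_{\R^N\setminus\Omega}h\,dx:\ |\Omega|\le\omega_Nr^N\Big\},
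$$
which is superadditive in $h$. Since $\bar\rho$ is radially non-decreasing, $h\mapsto\int h^\#\bar\rho\,dx$ is superadditive too. Therefore
$$
\sum_j\int(f_j^\#)^q\rho\,dx\le\int(f^\#)^q\bar\rho\,dx\le\int|x|^{-N-2}\bar\rho\,dx\le\ell\int Z_1F_1\,dx+C .
$$
In the last step we used the first entry of the minimum for $\tau<|x|^2<e^\ell\tau$, the second for $|x|^2\le\tau$, and the third elsewhere. Since $\int Z_1(mF_1+n^pF_2)\,dx=\Psi(m,n)$, the lemma follows from \eqref{s1}.\qed

\subsection{Proof of Proposition~\ref{key}}
By homogeneity and monotonicity we may assume $m+n^p=1$ and $\sigma(\R^N)=n$. If $p\ge1$, Jensen's inequality gives
$$
mS_1(t)f+W_\sigma(t)\le\frac1n\int\big[mS_1(t)f+n^pF_{2,t}(\cdot-y)\big]\,d\sigma(y).
$$
By Minkowski's inequality and \eqref{riesz}, the integrand in the proposition is at most $t^{-1}\Psi(m,n)$, and we are done. From now on let $p<1$.

\step{1} Let $\sigma'$ be a measure of mass $n'\le1$, and put $D:=\max\{D_1,D_2\}$. Jensen's inequality gives $W_{\sigma'}(t)\le Ct(S(Dt)\sigma')^p$. Hence
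\begin{equation}\label{light}
\|W_{\sigma'}(t)\|_q^q\le Ct^q\|S(Dt)\sigma'\|_\infty^{pq-1}\le Ct^{-1}\sup_x\sigma'(B(x,\sqrt t))^{pq-1}.
\end{equation}
By \eqref{riesz} and \eqref{light}, the integrand in the proposition is at most $C/t$. We may therefore assume that $\ell$ is large.

Suppose next that $\sigma'$ is carried by $B(y,r)$. Put $h(s):=|S_2(s)(\sigma'-n'\delta_y)|$. Then $\|h(s)\|_k\le Crs^{-\frac12-\frac N2(1-\frac1k)}$ for $k\ge1$. Using $k=1$ for $s<t/2$ and $k=pq$ otherwise, we get
$$
\|S_1(t-s)h(s)\|_{pq}\le Crs^{-\frac12}t^{-\frac N2(1-\frac1{pq})} .
$$
Since $W_{\sigma'}(t)\le W_{n'\delta_y}(t)+\int_0^t(S_1(t-s)h(s))^p\,ds$, it follows that
\begin{equation}\label{point}
\big\|(W_{\sigma'}(t)-W_{n'\delta_y}(t))_+\big\|_q\le C(r/\sqrt t)^p\,t^{-\frac1q}.
\end{equation}

\step{2} Put $\eta:=\ell^{-1/4}$. Cover $(t_0,e^\ell t_0)$ by at most $\ell\eta+1$ consecutive intervals $[\tau,e^{1/\eta}\tau]$. To each interval attach the radii
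$$
r_-:=\eta^{2/p}\sqrt\tau,\qquad r_+:=\eta^{-3}e^{1/(2\eta)}\sqrt\tau .
$$
Call the interval good if
\begin{equation}\label{good}
(\sigma\otimes\sigma)\{(y,y'):\ r_-\le|y-y'|\le2r_+\}<\eta^2 .
\end{equation}
For small $\eta$, a positive number lies in at most two of the ranges $[r_-,2r_+]$. So at most $2\eta^{-2}$ intervals are not good, and together they contribute at most $C\eta^{-3}$ to the integral.

Fix a good interval. We decompose $\sigma$ in the spirit of concentration compactness \cite{Lions}. Let $y_1,\dots,y_J$ be a maximal family of points with $\sigma(B(y_j,r_-))\ge\eta$ and mutual distances at least $r_+$. Then $0\le J\le1/\eta$. Let $\sigma_j$ be the restriction of $\sigma$ to $B(y_j,2r_-)$, let $n_j$ be its mass, and put $\sigma_0:=\sigma-\sum_{j\ge1}\sigma_j$. We claim that
\begin{equation}\label{rest}
\sup_x\sigma_0(B(x,r_+))\le2\eta .
\end{equation}
Suppose that $s:=\sigma_0(B(x,r_+))>2\eta$. By \eqref{good},
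$$
s^2<\eta^2+s\sup_y\sigma_0(B(y,r_-)),
$$
so $\sigma_0(B(y,r_-))>\eta$ for some $y$. By maximality, $|y-y_j|<r_+$ for some $j$. The set $B(y_j,r_-)\times\big(B(y,r_-)\setminus B(y_j,2r_-)\big)$ then has $\sigma\otimes\sigma$ measure greater than $\eta^2$, and it is contained in the set in \eqref{good}. This contradiction proves \eqref{rest}.

Since $p<1$, we have $W_\sigma\le\sum_{j\ge0}W_{\sigma_j}$. Put $\theta':=p-1/q\in(0,1)$. By \eqref{light}, \eqref{point}, and \eqref{rest}, for $t$ in the good interval,
\begin{equation}\label{clus}
\|mS_1(t)f+W_\sigma(t)\|_q\le\|H(t)\|_q+C\eta^{\theta'}t^{-\frac1q},
\end{equation}
where $H(t):=mS_1(t)f+\sum_{j\ge1}n_j^pF_{2,t}(\cdot-y_j)$.

\step{3} For $j\ge1$, let $\xi_j$ be a cut-off function with Lipschitz constant $4/r_+$, equal to $1$ on $B(y_j,r_+/4)$ and to $0$ outside $B(y_j,r_+/2)$. Put
$$
\xi_0:=1-\sum_{j\ge1}\xi_j,\qquad \zeta_j:=\xi_j\Big(\sum_{i\ge0}\xi_i^q\Big)^{-1/q},\qquad f_j:=\zeta_jf,\qquad n_0:=0,\quad y_0:=0 .
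$$
Then $\sum_{j\ge0}\zeta_j^q=1$ and $|\nabla\zeta_j|\le C/r_+$. Moreover, $\zeta_j=0$ on $B(y_i,r_+/4)$ if $1\le i\ne j$. Hence, for $0\le j\le J$,
$$
\zeta_jH(t)\le mS_1(t)f_j+n_j^pF_{2,t}(\cdot-y_j)+E(t),
$$
where
$$
E(t):=C\frac{\sqrt t}{r_+}S_1(2t)f+\sum_{i\ge1}\big(F_{2,t}\chi_{\{|x|\ge r_+/4\}}\big)(\cdot-y_i).
$$
We have $\|E(t)\|_q\le C(J+1)\eta^3t^{-1/q}$. Since $\|H\|_q^q=\sum_j\|\zeta_jH\|_q^q$, we obtain
$$
\|H(t)\|_q\le\Big(\sum_{j\ge0}\|mS_1(t)f_j+n_j^pF_{2,t}(\cdot-y_j)\|_q^q\Big)^{\frac1q}+C\eta\,t^{-\frac1q}.
$$
By \eqref{clus}, Lemma~\ref{split}, and Minkowski's inequality in $t$, a good interval contributes at most $\eta^{-1}(\Psi(m,n)+C\eta^{\theta'})$. The whole integral is thus at most
$$
(\ell+\eta^{-1})(\Psi(m,n)+C\eta^{\theta'})+C\eta^{-3}.
$$
The proposition follows with $\theta=\theta'/4$.\qed

\section{Proofs of Theorems~\ref{T2} and \ref{T3}}
In this section we consider cases~(B) and (C), and we write $L=L(t):=\frac12\log(1/t)$. The letter $\delta$ denotes a positive constant that may decrease from line to line.

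\subsection{Preliminary lemmas}
Fix a radius $R$ that is admissible for both data in the definitions of ${\mathcal Z}$ and ${\mathcal W}$. Constants may depend on $R$ and on the data, and $T$ is always small. For $1\le r_1\le r_2\le\infty$ and $0<t<1$ we have \cite[Corollary~3.1]{MT}
\begin{equation}\label{MT}
\|S_i(t)g\|_{L^{r_2}_\ul}\le Ct^{-\frac N2(\frac1{r_1}-\frac1{r_2})}\|g\|_{L^{r_1}_\ul}.
\end{equation}
Since $G(x,t)\le Ce^{-|x|^2/8t}G(x,2t)$, it follows that
\begin{equation}\label{tail}
|[S_i(s)g](x)|\le C\|g\|_{L^1_\ul}\qquad\mbox{if }g=0\mbox{ in }B(x,t^{1/4})\mbox{ and }0<s\le t<1 .
\end{equation}
In case~(C) put $r_*:=p$. In case~(B) fix $r_*\in(\max\{1,p\},pq)$ with $\frac{Np}2(1-1/r_*)<1$; this is possible because $N(p-1)/2<1$. Set
$$
[w]_t:=\sup_{0<s\le t}\ \sup_{r_*\le r\le\infty}s^{\frac N2(1-\frac1r)}\|w(s)\|_{L^r_\ul}.
$$
Let $M>0$, and let $\gamma(L)=\gamma_0+\gamma_1/\log L$ with $\gamma_0\ge0$ and $\gamma_1>0$. We denote by $\F(\gamma)$ the set of $f\ge0$ in $Q_T$ such that, for all $x\in\R^N$ and $t\in(0,T)$,
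\begin{gather}
\|f(t)\|_{L^1_\ul}+t^{\frac N2}\|f(t)\|_\infty\le Mt^{-1}L^{-\beta-1},\label{Fa}\\
\int_0^t\int_{B(x,R-t^{1/4})}f\,dy\,ds\le\gamma(L)L^{-\beta}.\label{Fb}
\end{gather}
\begin{lemma}\label{lin}
Let $\nu\in{\mathcal Z}(\kappa)$, $f\in\F(\gamma)$, $i\in\{1,2\}$, and $w:=S_i(t)\nu+\G_if$. If $T$ is small, depending on $M$, then the following hold for $t\in(0,T)$, with constants independent of $f$ and $T$.
\begin{itemize}
\item[{\rm(1)}] $[w]_t\le C_0L^{-\beta}$, where $C_0$ is also independent of $M$.
\item[{\rm(2)}] For each $x\in\R^N$ there are $\sigma\in{\mathcal M}$ and $z\ge0$ such that
\begin{gather*}
w(s)\le S_i(s)\sigma+z(s)\quad\mbox{in }B(x,R-2t^{1/4})\mbox{ for }0<s\le t,\\
\sigma(\R^N)\le(\kappa+\gamma(L)+CL^{-\delta})L^{-\beta},\qquad [z]_t\le CL^{-\beta-\frac12}.
\end{gather*}
\end{itemize}
\end{lemma}
\pf{Proof}
Put $\lambda:=t^{-N/2}e^{-\sqrt L}$, $\nu_1:=\nu\chi_{\{\nu>\lambda\}}$, and $\nu_2:=\nu-\nu_1$. Since $\nu\in L^1_\ul$, the set $\{\nu>\lambda\}\cap B(x,R)$ has measure at most $C/\lambda=\omega_Nr^N$, where $|\log r|\ge L-C\sqrt L$. Hence
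$$
\int_{B(x,R)}\nu_1\,dy\le(\kappa+CL^{-\frac12})L^{-\beta}.
$$
Also $\|\nu_2\|_{L^r_\ul}\le C\lambda^{1-1/r}$, so $[S_i(\cdot)\nu_2]_t\le Ce^{-c\sqrt L}$.

Let $\epsilon\in(0,1/2]$ and $z_\epsilon(s):=\int_{\epsilon s}^sS_i(s-s')f(s')\,ds'$. By \eqref{MT} and \eqref{Fa},
$$
[z_\epsilon]_t\le CM\epsilon^{-N/2}L^{-\beta-1}.
$$
For $s'\le\epsilon s$ we have $G(\cdot,D_i(s-s'))\le(1-\epsilon)^{-N/2}G(\cdot,D_is)$. Therefore, for $s\le t$,
$$
w(s)\le S_i(s)\sigma_\epsilon+S_i(s)\nu_2+z_\epsilon(s),\qquad \sigma_\epsilon:=(1-\epsilon)^{-\frac N2}\Big(\nu_1+\int_0^tf\,ds\Big).
$$
By \eqref{Fb}, $\|\sigma_\epsilon\|_{L^1_\ul}\le CL^{-\beta}$ with $C$ independent of $M$. The choice $\epsilon=1/2$ and \eqref{MT} give assertion~(1).

For assertion~(2) take $\epsilon=L^{-1/N}$, and let $\sigma$ be the restriction of $\sigma_\epsilon$ to $B(x,R-t^{1/4})$. By \eqref{tail}, the remaining part of $\sigma_\epsilon$ contributes at most $C$ in $B(x,R-2t^{1/4})$. Thus $z:=S_i(\cdot)\nu_2+z_\epsilon+C$ has the required properties.\qed

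The term $\gamma_1/\log L$ provides the room needed on the boundaries of $\Sigma_B$ and $\Sigma_C$.
\begin{lemma}\label{sum}
Let $T$ be small, depending on $M$ and $\gamma$. Assume that $f\ge0$ satisfies \eqref{Fa} and
\begin{equation}\label{block}
\int_{te^{-2\sqrt L}}^t\int_{B(x,R-3t^{1/4})}f\,dy\,ds\le\beta L^{-\beta-\frac12}\Big[\gamma(L)+\frac{\gamma_1}{2\beta(\log L)^2}\Big]
\end{equation}
for all $x\in\R^N$ and $t\in(0,T)$. Then $f\in\F(\gamma)$.
\end{lemma}
\pf{Proof}
Put $t_1:=t/81$, $L_k:=L(t_k)$, and $t_{k+1}:=t_ke^{-2\sqrt{L_k}}$. Then $L_{k+1}=L_k+\sqrt{L_k}$ and $B(x,R-t^{1/4})\subset B(x,R-3t_k^{1/4})$. We use \eqref{Fa} on $(t_1,t)$ and \eqref{block} on each $(t_{k+1},t_k)$, and compare the sum with an integral. The left-hand side of \eqref{Fb} is then at most
\begin{align*}
&\beta\int_L^\infty\Big[\gamma(\ell)+\frac{\gamma_1}{2\beta(\log\ell)^2}\Big]\ell^{-\beta-1}\,d\ell+CL^{-\beta-\frac12}\\
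&\qquad=\gamma(L)L^{-\beta}-\frac{\gamma_1}2\int_L^\infty\frac{\ell^{-\beta-1}}{(\log\ell)^2}\,d\ell+CL^{-\beta-\frac12},
\end{align*}
where we integrated by parts. The last integral is at least $cL^{-\beta}(\log L)^{-2}$. So \eqref{Fb} holds if $T$ is small.\qed

\begin{lemma}\label{Blem}
Consider case~{\rm(B)}. Let $r\in\{q,\infty\}$, and let $t$ be small.
\begin{itemize}
\item[{\rm(1)}] $\|[\G_1w^p](t)\|_{L^r_\ul}\le Ct^{-\frac a2+\frac N{2r}}[w]_t^p$ for $w\ge0$.
\item[{\rm(2)}] Let $\mu\in{\mathcal W}(\kappa_1)$ and $m:=\kappa_1(L-\sqrt L)^{-p\beta}$. Then $\mu=\mu_1+\mu_2$ with $\mu_1,\mu_2\ge0$ and
$$
(\mu_1\chi_{B(x,R)})^\#\le m|\cdot|^{-a}\ \ \mbox{for all }x,\qquad \|\mu_2\|_{L^r_\ul}\le Ct^{-\frac a2+\frac N{2r}}e^{-c\sqrt L}.
$$
Moreover, $\|S_1(t)\mu\|_{L^r_\ul}\le Ct^{-\frac a2+\frac N{2r}}L^{-p\beta}$.
\end{itemize}
\end{lemma}
\pf{Proof}
By \eqref{MT}, the norm in assertion~(1) is at most
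$$
Ct^{-\frac N2(\frac p{r_*}-\frac1r)}\int_0^{t/2}\|w(s)\|_{L^{r_*}_\ul}^p\,ds+C\int_{t/2}^t\|w(s)\|_{L^{pr}_\ul}^p\,ds .
$$
The choice of $r_*$ and the relation $Np=a+2$ give assertion~(1).

Put $\varrho:=e^{-L+\sqrt L}=\sqrt t\,e^{\sqrt L}$, $\mu_1:=\mu\chi_{\{\mu>m\varrho^{-a}\}}$, and $\mu_2:=\mu-\mu_1$. By the definition of ${\mathcal W}(\kappa_1)$, the function $(\mu_1\chi_{B(x,R)})^\#$ vanishes outside $B(0,\varrho)$ and is at most $m|\cdot|^{-a}$ inside. Also $(\mu_2\chi_{B(x,R)})^\#\le C\min\{\varrho^{-a},|\cdot|^{-a}\}$, which gives the bound for $\mu_2$.

Finally, split $\mu_1$ at the height $mt^{-a/2}$. The upper part has $L^1_\ul$ norm at most $Cmt^{(N-a)/2}$, and the lower part has $L^r_\ul$ norm at most $Cmt^{-a/2+N/2r}$. The last assertion follows from \eqref{MT}.\qed

\subsection{Existence}
\pf{Proof of Theorem~\ref{T2}~(1)}
Let $n_*$ maximize $n-\frac2\beta\Psi(\kappa_1,n)$ over $n\ge0$. Then $n_*>0$. Indeed, if $\kappa_1>0$, the value at $n=0$ is negative while the maximum is at least $\kappa_2$; if $\kappa_1=0$, the maximum is positive. The function is smooth near $n_*$ and its derivative vanishes there. Hence
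\begin{equation}\label{tay}
\frac2\beta\Psi(\kappa_1,n_*+h)\le n_*-\kappa_2+h+C_1h^2,\qquad 0\le h\le1 .
\end{equation}
Fix $\epsilon\in(0,1)$ with $4\beta C_1\epsilon\le1$, and put $\gamma(L):=n_*-\kappa_2+\epsilon/\log L$. For $f\in\F(\gamma)$, set
$$
v:=S_2(t)\nu+\G_2f,\qquad u:=S_1(t)\mu+\G_1v^p .
$$
We show that $u^q\in\F(\gamma)$ if first $M$ and then $T$ are suitably chosen.

\step{1} By Lemmas~\ref{lin}~(1) and \ref{Blem},
\begin{equation}\label{crude}
[v]_t\le C_0L^{-\beta},\qquad \|u(t)\|_{L^r_\ul}\le C_2t^{-\frac a2+\frac N{2r}}L^{-p\beta}\quad(r=q,\infty),
\end{equation}
with $C_2$ independent of $M$. Since $aq=N+2$ and $pq\beta=\beta+1$, the function $u^q$ satisfies \eqref{Fa} with $M:=2C_2^q$. We fix this $M$.

\step{2} Fix $x$ and $t$, and write $B_k:=B(x,R-kt^{1/4})$. Take $\sigma$, $z$ from Lemma~\ref{lin}~(2), and $m$, $\mu_1$, $\mu_2$ from Lemma~\ref{Blem}~(2). Put $\tilde\sigma:=(1+L^{-1/4})\sigma$. In $B_2\times(0,t]$ we have
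$$
v^p\le(S_2(s)\tilde\sigma)^p+(1+L^{1/4})^pz^p .
$$
By \eqref{crude} and the choice of $r_*$, $\int_0^t\|v(s)^p\|_{L^1_\ul}\,ds\le C$. So \eqref{tail} shows that, in $B_3\times(0,t]$,
$$
u(s)\le S_1(s)(\mu_1\chi_{B_0})+W_{\tilde\sigma}(s)+E(s),\qquad E(s):=S_1(s)\mu_2+CL^{\frac p4}[\G_1z^p](s)+C .
$$
Lemma~\ref{Blem} gives $\|E(s)\|_{L^q(B_3)}\le Cs^{-1/q}L^{-p\beta-\delta}$. Furthermore,
$$
m\le(\kappa_1+CL^{-\delta})L^{-p\beta},\qquad \tilde\sigma(\R^N)\le\Big(n_*+\frac\epsilon{\log L}+CL^{-\delta}\Big)L^{-\beta}.
$$
We apply Proposition~\ref{key} with $\ell=2\sqrt L$, Minkowski's inequality, and the identity $\Psi(\lambda^pm,\lambda n)=\lambda^{pq}\Psi(m,n)$. This yields
$$
\int_{te^{-2\sqrt L}}^t\int_{B_3}u^q\,dy\,ds\le2L^{-\beta-\frac12}\Big[\Psi\Big(\kappa_1,n_*+\frac\epsilon{\log L}\Big)+CL^{-\delta}\Big].
$$
By \eqref{tay} and the choice of $\epsilon$, the function $u^q$ satisfies \eqref{block} if $T$ is small. By Lemma~\ref{sum}, $u^q\in\F(\gamma)$.

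\step{3} Iterate the map $f\mapsto u^q$, starting from $f=0$. The iterates increase and stay in $\F(\gamma)$. By monotone convergence, the corresponding pairs $(u,v)$ converge to a solution that satisfies \eqref{crude}.\qed

\pf{Proof of Theorem~\ref{T3}~(1)}
The assumption means that the maximum of $n-k_1(\kappa_1+k_2n^p)^p$ over $n\ge0$ is at least $\kappa_2$. It is attained at some $n_*>0$. Put $m_*:=\kappa_1+k_2n_*^p$ and $\xi:=pk_2n_*^{p-1}$. Then $pk_1m_*^{p-1}\xi=1$, and for $0\le h\le1$,
\begin{equation}\label{tayC}
\begin{split}
k_1(m_*+\xi h)^p&\le n_*-\kappa_2+h+C_1h^2,\\
k_2(n_*+h)^p&\le m_*-\kappa_1+\xi(h+C_1h^2).
\end{split}
\end{equation}
Fix $\epsilon\in(0,1)$ with $4\beta C_1\epsilon\le1$, and put
$$
\gamma^{(1)}:=m_*-\kappa_1+\frac{\xi\epsilon}{\log L},\qquad \gamma^{(2)}:=n_*-\kappa_2+\frac\epsilon{\log L}.
$$
For $f_i\in\F(\gamma^{(i)})$, set $u:=S_1(t)\mu+\G_1f_1$ and $v:=S_2(t)\nu+\G_2f_2$.

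By Lemma~\ref{lin}~(1), $[u]_t+[v]_t\le CL^{-\beta}$ with $C$ independent of $M$. Since $N(p-1)=2$ and $p\beta=\beta+1$, both $u^p$ and $v^p$ satisfy \eqref{Fa} for a suitable fixed $M$. For any finite measure $\sigma$,
\begin{equation}\label{Gp}
\|S_i(s)\sigma\|_p^p\le\sigma(\R^N)^p\,\|G(\cdot,D_is)\|_p^p,\qquad \|G(\cdot,D_is)\|_p^p=\frac{\beta k_i}{2s}.
\end{equation}
Hence Lemma~\ref{lin}~(2) gives
$$
\int_{te^{-2\sqrt L}}^t\int_{B(x,R-3t^{1/4})}u^p\,dy\,ds\le\beta L^{-\beta-\frac12}\Big[k_1\Big(m_*+\frac{\xi\epsilon}{\log L}\Big)^p+CL^{-\delta}\Big].
$$
The same bound holds for $v^p$ with $k_2(n_*+\epsilon/\log L)^p$ as the first term in the bracket. By \eqref{tayC} and Lemma~\ref{sum}, $v^p\in\F(\gamma^{(1)})$ and $u^p\in\F(\gamma^{(2)})$ if $T$ is small. We iterate $(f_1,f_2)\mapsto(v^p,u^p)$ from $(0,0)$ and conclude as before.\qed

\subsection{Nonexistence}
\pf{Proof of Theorems~\ref{T2}~(2) and \ref{T3}~(2)}
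Suppose that $(u,v)$ is a solution in $Q_T$. For $t<T$ define the finite non-decreasing functions
\begin{align*}
\sigma_1(t)&:=\mu(B(0,\sqrt t))+\int_0^t\int_{B(0,\sqrt t)}v^p\,dy\,ds,\\
\sigma_2(t)&:=\nu(B(0,\sqrt t))+\int_0^t\int_{B(0,\sqrt t)}u^q\,dy\,ds .
\end{align*}
Put $m:=\liminf_{t\to0}L^\beta\sigma_1(t)$ and $n:=\liminf_{t\to0}L^\beta\sigma_2(t)$.

\step{1} We show that $n<\infty$, and that $m<\infty$ in case~(C). By \eqref{int}, $v\ge ct^{-N/2}\sigma_2(t)$ and $u\ge ct^{-N/2}\sigma_1(t)$ in $B(0,\sqrt t)\times(2t,3t)$. In case~(B) the first bound implies $u\ge ct^{-a/2}\sigma_2(t)^p$ in $B(0,\sqrt t)\times(3t,4t)$. Put $\sigma:=\sigma_2$ in case~(B), and $\sigma:=\sigma_1+\sigma_2$ in case~(C). In both cases we obtain
$$
\sigma(4t)\ge\sigma(t)+c\,\sigma(t)^{1+1/\beta}.
$$
Since $\sigma$ is bounded near $0$, this gives $\sigma(t)^{-1/\beta}\ge\sigma(4t)^{-1/\beta}+c$ whenever $t$ is small and $\sigma(t)>0$. Hence $\sigma(t)\le CL^{-\beta}$.

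\step{2} For $\xi\in\R^N$ and $0<\epsilon<s$, \eqref{int} gives
$$
t^{\frac N2}v(\sqrt t\,\xi,ts)\ge\sigma_2(\epsilon t)\inf\{G(\xi-\zeta,D_2(s-s')):\ |\zeta|<\sqrt\epsilon,\ 0\le s'<\epsilon\}.
$$
We let $t\to0$, using $L(\epsilon t)/L(t)\to1$, and then $\epsilon\to0$. This yields
\begin{equation}\label{low}
\liminf_{t\to0}t^{\frac N2}L^\beta v(\sqrt t\,\xi,ts)\ge nG(\xi,D_2s).
\end{equation}

Consider case~(B). Rescale the first equation in \eqref{int} and apply Fatou's lemma. By \eqref{low} and the assumption on $\mu$,
$$
\liminf_{t\to0}t^{\frac a2}L^{p\beta}u(\sqrt t\,\xi,t)\ge\kappa_1F_1(\xi)+n^pF_2(\xi).
$$
Thus, for each $K>1$,
$$
\liminf_{t\to0}tL^{\beta+1}\int_{B(0,K\sqrt t)}u(t)^q\,dy\ge\int_{B(0,K)}(\kappa_1F_1+n^pF_2)^q\,d\xi .
$$
Moreover,
$$
\sigma_2(t)\ge\nu(B(0,\sqrt t))+\int_0^{t/K^2}\!\!\int_{B(0,K\sqrt s)}u^q\,dy\,ds,\qquad \int_0^t\frac{ds}{sL(s)^{\beta+1}}=\frac2\beta L(t)^{-\beta}.
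$$
Letting $t\to0$ and then $K\to\infty$, we get $n\ge\kappa_2+\frac2\beta\Psi(\kappa_1,n)$. Hence $(\kappa_1,\kappa_2)\in\Sigma_B$, a contradiction.

In case~(C), \eqref{low} also holds with $(v,n,D_2)$ replaced by $(u,m,D_1)$. The same computation and the identity in \eqref{Gp} give $m\ge\kappa_1+k_2n^p$ and $n\ge\kappa_2+k_1m^p$. Hence $(\kappa_1,\kappa_2)\in\Sigma_C$, a contradiction.\qed

\section{Proof of Theorem~\ref{T4}}
\pf{Proof of assertion~(1)}
Suppose that $\mu\ge c_1|x|^{-a}$ and $\nu\ge c_2|x|^{-b}$ in $B(0,r)$, and that a local-in-time solution $(u,v)$ exists. For large $j$, put
\begin{gather*}
u_j(x,t):=j^{-a}u(x/j,t/j^2),\qquad v_j(x,t):=j^{-b}v(x/j,t/j^2),\\
h_{1,j}:=S_1(t)(c_1|x|^{-a}\chi_{B(0,jr)}),\qquad h_{2,j}:=S_2(t)(c_2|x|^{-b}\chi_{B(0,jr)}).
\end{gather*}
Lemma~\ref{limit} applies with $T=\infty$, $K_j=\overline{B(0,j)}\times[1/j,j]$, and $E_j=0$. It gives $(c_1,c_2)\in\Sigma_A$.

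The second statement is a standard symmetrization argument. For radially non-increasing $F$, write $f\prec F$ if $\int_\Omega f\le\int_{B(0,r)}F$ whenever $|\Omega|=\omega_Nr^N$. This relation is preserved by sums and time integrals, by $S(t)$ (Riesz's inequality), and by powers with exponent at least $1$ (the Hardy--Littlewood--P\'olya inequality).

Let $(u_k,v_k)$ and $(U_k,V_k)$ be the monotone iterates of \eqref{int} for the data $(\mu,\nu)$ and $(c_1|x|^{-a},c_2|x|^{-b})$. The latter are radially non-increasing. By induction, $u_k(t)\prec U_k(t)$ and $v_k(t)\prec V_k(t)$. Since $(U_k,V_k)$ is bounded in $L^1_{\rm loc}(Q_\infty)$, the limit of $(u_k,v_k)$ is finite a.e.\ and is a solution.\qed

\pf{Proof of assertion~(2)}
\step{1} For $0<\gamma<N-2$ we have
\begin{equation}\label{newton}
\int_0^\infty S_i(s)|x|^{-\gamma-2}\,ds=\frac{|x|^{-\gamma}}{D_i\gamma(N-2-\gamma)},
\end{equation}
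and the integral is infinite for $\gamma\ge N-2$. Hence $\G_1V^p=U-S_1(t)U$ and $\G_2U^q=V-S_2(t)V$. In particular, $\lambda(c_1^*,c_2^*)\in\Sigma_A$ for $\lambda\le1$. Define
$$
\T w:=S_1(t)U+\G_1(S_2(t)V+\G_2w^q)^p,\qquad \K\xi:=pq\,\G_1\big[V^{p-1}\G_2(U^{q-1}\xi)\big].
$$
As in Section~2, $\T$ is convex. Also $\T U=U$, and $\K$ is the derivative of $\T$ at $U$. Therefore
\begin{equation}\label{conv}
\T(U-\xi)\ge U-\K\xi\qquad\mbox{for }0\le\xi\le U .
\end{equation}

Let $\K_\infty$ be obtained from $\K$ by replacing $\G_i$ with $\int_0^\infty S_i(s)\,ds$. If $w\ge0$ is independent of $t$, then $\K^kw$ increases to $\K_\infty^kw$ as $t\to\infty$. Put $\gamma_\pm:=(N-2\pm(b-a))/2$. By \eqref{newton}, $\K_\infty|x|^{-\gamma}=\Theta(\gamma)|x|^{-\gamma}$, where
$$
\Theta(\gamma)=\frac{pq\,ab(N-2-a)(N-2-b)}{(\gamma_-^2-(\gamma-\gamma_-)^2)(\gamma_+^2-(\gamma-\gamma_-)^2)}\quad\mbox{for }0<\gamma<2\gamma_-,
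$$
and $\Theta(\gamma)=\infty$ for $\gamma\ge2\gamma_-$. We have $\Theta(a)=pq$. Condition \eqref{JL} says that $\gamma_->a$ and $\Theta(\gamma_-)\le1$. If it fails, then $\min_{\gamma\ge a}\Theta(\gamma)>1$.

\step{2} Assume \eqref{JL}. We claim that every supersolution $(u,v)$ in $Q_\infty$ with data $(U,V)$ satisfies $u\ge U$.

Put $\xi:=(U-u)_+$. Since $u\ge\T u\ge\T(U-\xi)$, \eqref{conv} gives $\xi\le\K\xi$. We use $|x|^{-\gamma_-}$ as a barrier, as in \cite{CDG}. Since $\K|x|^{-\gamma_-}\le|x|^{-\gamma_-}$, the function $\xi_\epsilon:=(\xi-\epsilon|x|^{-\gamma_-})_+$ satisfies $\xi_\epsilon\le\K\xi_\epsilon$ for each $\epsilon>0$. Since $\gamma_->a$, it vanishes in $\{|x|<r_\epsilon\}$ for some $r_\epsilon>0$. Choose $\tau>0$ with
$$
pq(U-S_1(\tau)U)\le U/2\quad\mbox{for }|x|\ge r_\epsilon .
$$
Suppose that $\xi_\epsilon=0$ for $t<t_0$, where $t_0\ge0$. Let $M\le1$ be the essential supremum of $\xi_\epsilon/U$ over $t<t_0+\tau$. For these $t$ and $|x|\ge r_\epsilon$,
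$$
\xi_\epsilon\le\K\xi_\epsilon\le pqM\int_0^\tau S_1(s)V^p\,ds\le\frac M2U .
$$
So $M=0$. By induction $\xi_\epsilon\equiv0$, and the claim follows on letting $\epsilon\to0$.

Now suppose that $(u,v)$ is a solution in $Q_\infty$ with data $\lambda^q(U,V)$, where $\lambda>1$. Then $(u/\lambda,v/\lambda^q)$ is a supersolution with data $(U,V)$, so $u\ge\lambda U$. Put $\T_0w:=\G_1(\G_2w^q)^p$. Since $u\ge\T_0u$, we get $u\ge\lambda^{(pq)^k}\T_0^kU$ for all $k$. By \eqref{newton}, $\T_0^kU$ increases to $U$ as $t\to\infty$. Taking first $k$ and then $t_0$ large, we contradict Lemma~\ref{apriori} with $x_0=0$, $r=1$, and $E=0$.

\step{3} Assume that \eqref{JL} fails. We construct $\xi$ and $\rho>1$ such that
\begin{equation}\label{xi}
0\le\xi\le CU,\qquad \K\xi\ge\rho\xi,\qquad \K\xi\ge c_KU\ \mbox{ in }\{|x|\le K\sqrt t\}\mbox{ for every }K>0,
\end{equation}
where $c_K>0$. The operator $\K_\infty$ has a positive kernel and commutes with dilations and rotations, and $\K_\infty U=pqU$. Hence there is a real random variable $X$ such that, for $\phi\ge0$,
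$$
\K_\infty\big(U\phi(\log|\cdot|)\big)(x)=pq\,U(x)\,{\mathbb E}\,\phi(\log|x|+X).
$$
In particular, $pq\,{\mathbb E}e^{-\theta X}=\Theta(a+\theta)$ for $\theta\ge0$. Let $X_1,X_2,\dots$ be independent copies of $X$. Cram\'er's theorem \cite[Section~2.2.1]{DZ} states that
$$
\lim_{k\to\infty}{\mathbb P}(X_1+\dots+X_k\le-ky)^{1/k}=\inf_{\theta\ge0}e^{-\theta y}\,{\mathbb E}e^{-\theta X},\qquad y\in\R .
$$
Since $\Theta(a+\theta)=\infty$ for $\theta\ge N$ and $\min_{\gamma\ge a}\Theta>1$, the right-hand side exceeds $1/(pq)$ for small $y>0$. So there is $k$ such that
$$
\K_\infty^k(U\chi_{B(0,1/e)})=(pq)^k\,U\,{\mathbb P}(X_1+\dots+X_k<-1)\ge4U\quad\mbox{on }|x|=1 .
$$

Put $\xi_0:=U\chi_{\{|x|\le\epsilon\sqrt t\}}$. If $t\ge\epsilon^{-2}$, then $\xi_0(s)\ge U\chi_{B(0,1/e)}$ for $s\ge t/2$. Therefore, for small $\epsilon$,
$$
[\K^k\xi_0](x,t)\ge[\K^k(U\chi_{B(0,1/e)})](x,t/2)\ge2U(x)\qquad\mbox{if }|x|=1,\ t\ge\epsilon^{-2}.
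$$
By scaling, $\K^k\xi_0\ge2\xi_0$ everywhere. Put $\rho:=2^{1/k}$ and $\xi:=\sum_{j=0}^{k-1}\rho^{-j}\K^j\xi_0$. Then $\K\xi\ge\rho\xi$, and $\xi\le CU$ because $\K U\le pqU$. Finally, $\K\xi/U$ depends only on $|x|/\sqrt t$. It is at least $1$ for $|x|\le\epsilon\sqrt t$, and it is positive and lower semicontinuous for $x\ne0$. This proves \eqref{xi}.

\step{4} Let $\eta>0$ be small, $w:=U-\eta\xi$, and $\bar v:=S_2(t)V+\G_2w^q\le V$. Since $\xi\le CU$ and $\G_2(U^{q-1}\xi)\le CV$, Taylor's formula gives successively
$$
w^q\le U^q-q\eta(1-C\eta)U^{q-1}\xi,\qquad \bar v^p\le V^p-pq\eta(1-C\eta)V^{p-1}\G_2(U^{q-1}\xi).
$$
Thus $\T w\le U-\eta(1-C\eta)\K\xi$. By \eqref{xi} we can fix $\eta$ so that
$$
w\ge S_1(t)U+\G_1\bar v^p+c\,\K\xi .
$$
Choose $K$ such that $U-S_1(t)U\le S_1(t)U/(4pq)$ for $|x|\ge K\sqrt t$. If $\lambda>1$ is close to $1$, then
$$
(\lambda^{pq}-\lambda)\G_1\bar v^p\le2pq(\lambda-1)(U-S_1(t)U)\le\frac{\lambda-1}2S_1(t)U+c\,\K\xi .
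$$
Here we used the choice of $K$ for $|x|\ge K\sqrt t$, and \eqref{xi} elsewhere. It follows that $(\lambda w,\lambda^q\bar v)$ is a supersolution in $Q_\infty$ with data $\frac{1+\lambda}2(U,V)$.\qed

\section{Discussions}
\pf{Proof of Corollary~\ref{cor}}
In case~(A) the assertion follows from Theorem~\ref{T4}~(1) and the definition of $\Sigma_A$. In the other cases the data coincide with their rearrangements near the origin. For $|x|<1$ we have $l(x)\ge|\log|x||$, and the ratio of the two sides tends to $1$ as $x\to0$. Furthermore,
$$
\int_{B(0,r)}|x|^{-N}|\log|x||^{-\beta-1}\,dx=\frac{N\omega_N}\beta|\log r|^{-\beta}.
$$
So the conditions on the data in both parts of Theorem~\ref{T2} (resp.\ Theorem~\ref{T3}) hold with $(\kappa_1,\kappa_2)$ equal to the pair in the corollary.\qed

\noindent\underline{Case (B)}: The smallness condition of \cite[Theorem~1.3]{FIK} implies $\mu\in{\mathcal W}(\kappa_1)$ and $\nu\in{\mathcal Z}(\kappa_2)$, with $R=T^{1/2}$ and small $\kappa_i$. Theorem~\ref{T2} replaces smallness by $(\kappa_1,\kappa_2)\in\Sigma_B$, and Corollary~\ref{cor} shows that no further pair can be allowed. For example, if $\mu=0$, the best constant is
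$$
\kappa_2=\Big(1-\frac1{pq}\Big)\Big(2pq(pq-1)\|F_2\|_q^q\Big)^{-\frac1{pq-1}}.
$$

\noindent\underline{Case (C)}: Theorem~\ref{T3} sharpens the smallness condition of \cite[Theorem~1.4]{FIK} in the same way. The threshold curve consists of the points
$$
(m-k_2n^p,\ n-k_1m^p)\in[0,\infty)^2\qquad\mbox{with}\qquad mn=(p^2k_1k_2)^{-N/2}.
$$
If $D_1=D_2=1$ and $c_1=c_2=c$, Corollary~\ref{cor} gives the condition
$$
c\le\frac{(N\pi p^{N/2-1})^{N/2}}{(N+2)\omega_N}.
$$
This agrees with Hisa's constant for the Laplacian \cite[Theorem~1.3]{H}. Theorem~\ref{T3} extends his existence result from one profile to the whole class ${\mathcal Z}(2\omega_Nc)$. In cases~(B) and (C) our statements concern local solvability. Unlike those of \cite{FIK}, they do not prescribe the existence time.
\medskip

\noindent\underline{Case (A)}: Theorem~\ref{T1} is exact here too, but we do not have a closed formula for the whole region $\Sigma_A$. Theorem~\ref{T4} locates an explicit boundary point when \eqref{JL} holds. We have not determined the best constant for the Morrey norms of \cite[Theorem~1.1]{FIK}, and we do not know whether the restriction $p\ge1$ in Theorem~\ref{T4}~(1) can be removed.

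\end{document}
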